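# Knot Factorisation by Crushing: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Sedgwick and Spreer factorise a knot by placing it in the 1-skeleton of a triangulated 3-sphere and repeatedly crushing normal spheres. We give a short proof of their factorisation theorem, and of their result that having at least $k$ prime summands is in NP. The new ingredient is to carry a 2-chain bounded by the knot through each crush, and to recover the knot as its boundary. This works for every normal sphere that meets the knot at most twice. It removes the need for exchange annuli, for the structure theory of vertex spheres, and for orbit counting.

## 1 Introduction

Many questions about knots were known to be decidable long before they could be answered by computer. Prime factorisation is one example. Schubert proved that the factorisation is unique [17], and later used Haken's normal surfaces to compute it [18]. A practical algorithm came much more recently, in work of He, Sedgwick and Spreer [10]. We consider two problems from that work.

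**Problem 1** (Knot Factorisation).
INPUT: A knot $K$.
OUTPUT: The prime summands of $K$, with multiplicity.

**Problem 2** ($k$-Summands).
INPUT: A knot $K$ and an integer $k\geqslant 1$.
QUESTION: Is the number of prime summands of $K$ at least $k$?

Following [10], we encode a knot by an **edge-ideal triangulation** $(\mathcal T,\ell)$. Here $\mathcal T$ triangulates $\mathbb S^3$, and the **ideal loop** $\ell$ is an embedded circle made of edges of $\mathcal T$. The input knot may be given in this form or as a diagram. We reprove the two main theorems of [10].

**Theorem 3.** *Knot Factorisation is solved by an algorithm that outputs an edge-ideal triangulation of each prime summand.*

**Theorem 4.** *The problem $k$-Summands belongs to NP.*

The case $k=2$ of Theorem 4 is due to Baldwin and Sivek [3].

Our algorithm keeps the features behind the efficiency of the one in [10]. It searches only among quad vertex surfaces, and each sphere that it finds is crushed, which reduces the total number of tetrahedra.

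The difficulty is to say what crushing does to the knot. The proof in [10] follows the segments into which the sphere cuts $\ell$. It uses Jaco and Tollefson's exchange annuli [12] to show that, for a quad vertex sphere, the segments lie in contractible "orbits". It then analyses the flattening of cells in Burton's framework [7]. For Theorem 4 it also needs the orbit-counting algorithm of Agol, Hass and Thurston [1], since an orbit may be exponentially large.

We follow triangles instead. Crushing sends each triangle of $\mathcal T$ to a triangle of the new triangulation, or discards it, and so induces a linear map $\pi$ on 2-chains. Choose a 2-chain $\Phi$ with $\partial\Phi=\ell$. We prove that the new ideal loops are given by
$$\ell'=\partial(\pi\Phi).$$
The reason is that an edge belongs to a knot exactly when its meridian links that knot, and linking numbers survive cutting along spheres. The sphere need not be quad vertex, and the orbits need not be contractible.

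Several parts of the argument have earlier sources. Crushing is due to Jaco and Rubinstein [11], following Casson. The closest precedent for our analysis is Barchechat's treatment of crushing without a knot [4]. He cuts along the annuli and discs that surround the product regions, and identifies the pieces that are lost. We package these regions as a parallelity bundle, as in Lackenby's work [13]. Lemma 7 adapts a familiar Euler characteristic argument (see [6, 11]). Our contribution is the formula for $\ell'$, with a proof that handles the knot and all the product regions at once.

Section 2 states the results that we quote. None comes from [10], and none concerns the topological effect of crushing. As in [10], unknot recognition is used as a subroutine. Section 3 finds a sphere to crush, and Section 4 proves the formula. Theorems 3 and 4 follow in Sections 5 and 6. We have not implemented our version of the algorithm, and we do not revisit the experiments or the bounds on triangulation complexity in [10].

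## 2 Background

### 2.1 Knots

We work in the PL category. All knots and 3-manifolds are oriented; an unoriented input is first given an orientation. By Alexander's theorem [2], a 2-sphere in $\mathbb S^3$ bounds a ball on each side.

A properly embedded arc in a ball determines a knot, by closing it up along the boundary. The arc is **unknotted** if this knot is trivial. If a sphere meets a knot $K$ transversely in two points, then $K$ is the **connected sum** of the knots determined by the two sides. The sphere is **decomposing** if both are nontrivial, and $K$ is **composite** if it has a decomposing sphere. A **prime** knot is one that is neither trivial nor composite.

Every knot is a connected sum of prime knots, uniquely up to order, with the unknot as the empty sum [17]. In particular, every summand of the unknot is trivial.

### 2.2 Triangulations

A **triangulation** $\mathcal T$ consists of $|\mathcal T|$ tetrahedra whose faces are glued in pairs by affine maps, giving a closed 3-manifold in which no edge is identified with itself in reverse. It need not be simplicial or connected. We use two results on unknot recognition.

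- **(U1)** It is decidable whether a knot in the 1-skeleton of a triangulated 3-sphere is trivial (Haken [8]).
- **(U2)** Deciding whether such a knot is nontrivial is in NP (Lackenby [14, Theorem 1.8]).

An edge-ideal triangulation can be built from a diagram in polynomial time (compare [9]). Subdivide each edge of the diagram into three, and extend to a simplicial triangulation of $S^2$. Triangulate $S^2\times[0,1]$ by subdividing prisms, and cone off both ends. Let $\ell$ follow the diagram at level $0$, except that each over-strand climbs a vertical edge just before its crossing, passes the crossing at level $1$, and descends again.

### 2.3 Normal surface theory

A **normal surface** is an embedded closed surface that meets each tetrahedron in disjoint triangles, which cut off a vertex, and **quads**, which separate two opposite edges. The standard normalisation procedure (see [11, Section 3] or [15, Section 3.3]) turns any closed surface in general position into a normal surface by finitely many moves of three kinds.

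- **(N1)** Surger along a disc that misses the 1-skeleton and meets the surface exactly in its boundary.
- **(N2)** Isotope across a disc $E$ with $\partial E=\alpha\cup\beta$. Here the arc $\alpha$ is the intersection of $E$ with the surface, and the arc $\beta$ is its intersection with the 1-skeleton and lies inside an edge. The isotopy is supported near $E$.
- **(N3)** Delete a component that misses the 1-skeleton.

Let $n=|\mathcal T|$. Counting the discs of each type in a normal surface $F$ gives its **standard coordinates** $\mathbf v(F)\in\mathbb Z^{7n}$. Counting only quads gives its **quad coordinates** $\mathbf q(F)\in\mathbb Z^{3n}$. The Euler characteristic $\chi(F)$ and the number $w_\ell(F)=|F\cap\ell|$ are linear in $\mathbf v(F)$.

The vector $\mathbf v(F)$ satisfies the linear **standard matching equations**, which say that the arcs on the two sides of each face agree. A real solution with all quad coordinates zero is constant on the triangle types at each vertex $u$. It is therefore a linear combination of the vectors $\mathbf v(\operatorname{Lk}u)$ of the **vertex links**. We call $F$ **canonical** if no component is a vertex link. Equivalently, at each vertex some triangle type is absent from $F$.

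The vector $\mathbf q(F)$ lies in the cone $Q=\{\mathbf x\geqslant0: M_Q\mathbf x=0\}$, where $M_Q$ is the integer matrix of **quad matching equations**, computable from $\mathcal T$ in polynomial time. Conversely, an integer point of $Q$ that uses at most one quad type per tetrahedron is $\mathbf q(F)$ for a unique canonical $F$ (Tollefson [19]; see also [5]).

A canonical surface $V$ is **quad vertex** if $\mathbf q(V)$ is the smallest nonzero integer point on an extreme ray of $Q$. Such a surface is connected. Indeed, the quad coordinates of each component are a positive integer multiple of $\mathbf q(V)$, and these vectors sum to $\mathbf q(V)$.

### 2.4 Crushing

We use the combinatorial description of crushing, as in [16].

**Definition 5.** Let $S$ be a normal surface in $\mathcal T$. A tetrahedron is **flattened** if it contains a quad of $S$, and **retained** otherwise. Suppose that the quads in a flattened tetrahedron $abcd$ separate $ab$ from $cd$. We **match** the face $abc$ with $abd$ by the affine map fixing $a$ and $b$, and match $acd$ with $bcd$ by the affine map fixing $c$ and $d$.

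Following gluings and matchings alternately arranges the triangles of $\mathcal T$ into disjoint sequences, which we call **stacks**. A stack either runs between two faces of retained tetrahedra or is **cyclic**. **Crushing** $S$ produces the complex $\mathcal T'$ made of the retained tetrahedra, with the two end faces of each non-cyclic stack glued by the composite of the maps along it.

If $S$ contains a quad, then $|\mathcal T'|<|\mathcal T|$.

## 3 Finding a sphere to crush

Fix an edge-ideal triangulation $(\mathcal T,\ell)$. Call a normal surface **suitable** if it is a 2-sphere with $w_\ell\leqslant2$.

**Lemma 6.** *If $\ell$ is composite, then some suitable sphere is not a vertex link.*

*Proof.* A vertex link is not decomposing, so it suffices to find a normal decomposing sphere. Normalise a decomposing sphere. We check that after each move, some component $P$ is still a decomposing sphere. Only moves on $P$ matter, and (N3) cannot delete $P$.

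In (N2), if $\beta$ lay in $\ell$, then it would be one of the two arcs into which $P$ cuts $\ell$, and $E$ would show that this arc is unknotted. So $E$ misses $\ell$, and the isotopy takes place away from $\ell$.

In (N1), let $D$ be the surgery disc. Since $\partial D$ has linking number zero with $\ell$, it does not separate the two points of $P\cap\ell$ in $P$. Hence it bounds a disc $D'\subset P$ missing $\ell$. The sphere $D\cup D'$ bounds a ball missing $\ell$. This ball is disjoint from $P\setminus D'$, which is connected and meets $\ell$. Pushing $D'$ across the ball shows that the new component $(P\setminus D')\cup D$ is decomposing. ∎

Define the linear functional
$$f(F)=2\chi(F)-w_\ell(F).$$
For a closed surface in $\mathbb S^3$, both $\chi$ and $w_\ell$ are even. Thus **a connected normal surface $F$ is suitable if and only if $f(F)>0$.** Every vertex link is suitable, because $\ell$ is embedded.

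**Lemma 7.** *If some suitable sphere $S$ is not a vertex link, then there is a suitable quad vertex sphere.*

*Proof.* Write $\mathbf q(S)$ as a positive combination of generators of extreme rays of $Q$. These generators use only quad types that occur in $S$. So $\mathbf q(S)=\sum_i\lambda_i\mathbf q(V_i)$, with each $\lambda_i>0$ and each $V_i$ quad vertex. Hence
$$\sum_i\lambda_i\mathbf v(V_i)=\mathbf v(S)+\sum_u\mu_u\mathbf v(\operatorname{Lk}u)$$
for some real numbers $\mu_u$. Since $S$ is canonical, it omits some triangle type at each vertex $u$. Comparing that coordinate on the two sides gives $\mu_u\geqslant0$. Therefore $\sum_i\lambda_if(V_i)\geqslant f(S)>0$, and some $V_i$ has $f(V_i)>0$. This $V_i$ is connected, so it is suitable. ∎

**Lemma 8.** *Let $\sigma$ be a set of quad types, at most one in each tetrahedron. One can decide in polynomial time whether $\sigma$ is the set of quad types of a suitable quad vertex sphere.*

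*Proof.* The set $\sigma$ is the support of an extreme ray of $Q$ exactly when the solutions of $M_Q\mathbf x=0$ supported in $\sigma$ form a line spanned by a vector that is positive on $\sigma$. Gaussian elimination tests this, and gives $\mathbf q(V)$ for the corresponding quad vertex surface $V$. The standard matching equations then determine the differences between the triangle coordinates at each vertex, and the least of these coordinates is zero. This gives $\mathbf v(V)$. Since $V$ is connected, it remains only to test whether $f(V)>0$. ∎

## 4 Tracking the knot under crushing

### 4.1 Spanning chains

All chains are cellular, with coefficients in $\mathbb Z/3$. We choose these coefficients so that $0$, $1$ and $-1$ are distinct; an oriented loop can then be read off from its 1-chain.

A **spanning chain** for $(\mathcal T,\ell)$ is a 2-chain $\Phi$ with $\partial\Phi=\ell$. One exists because $H_1(\mathbb S^3;\mathbb Z/3)=0$, and Gaussian elimination finds one. If $c$ is an oriented closed curve in general position, then its intersection number with $\Phi$ is
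$$c\cdot\Phi=\operatorname{lk}(c,\ell)\pmod 3.$$

In Definition 5, the maps along a non-cyclic stack identify each of its triangles with a single triangle of $\mathcal T'$. Let $\pi$ send each oriented triangle of the stack to the corresponding oriented triangle of $\mathcal T'$. Let $\pi$ send triangles in cyclic stacks to zero, and extend it linearly to 2-chains. Both $\mathcal T'$ and $\pi$ depend only on the quad types of $S$, and can be computed from these in polynomial time.

**Theorem 9.** *Let $(\mathcal T,\ell)$ be an edge-ideal triangulation of $K$ with spanning chain $\Phi$. Let $\mathcal T'$ be obtained by crushing any suitable sphere $S$. Then:*

1. *every component of $\mathcal T'$ is a triangulation of $\mathbb S^3$;*
2. *on each component, $\partial(\pi\Phi)$ is either zero or an oriented embedded loop;*
3. *the connected sum of these loops is $K$.*

### 4.2 Splitting along spheres

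A **knot system** $(M,L)$ is a finite disjoint union $M$ of 3-spheres, together with a closed 1-manifold $L$ having at most one component in each. Its **sum** is the connected sum of the components of $L$.

A ball in $M$ is **standard** if it meets $L$ in one unknotted arc or not at all. Such a ball, with its arc, is the cone on its boundary sphere with two or zero marked points. Suppose that a sphere $P$ meets $L$ transversely in at most two points, and hence in zero or two. To **split** along $P$, we cut along $P$ and cap off both copies with standard balls.

**Lemma 10.** *Let $(M,L)$ be a knot system.*

*(a) Splitting along $P$ gives a knot system with the same sum.*

*(b) If a closed curve $c$ misses $P\cup L$, then splitting along $P$ does not change $\operatorname{lk}(c,L)$.*

*(c) Let $U$ be a standard ball. Any finite family of disjoint simple closed curves in $\partial U\setminus L$ bounds disjoint discs in $U$ that each meet $L$ at most once, transversely, and that cut $U$ into standard balls.*

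*Proof.* Part (a) follows from Alexander's theorem and the definition of connected sum. For (b), the curve $c$ bounds a 2-chain in the ball on its side of $P$, and splitting leaves this ball untouched.

For (c), pick a point $y\in\partial U$ off the curves, taking $y\in L$ if $U$ meets $L$. Each curve bounds a disc in $\partial U\setminus\{y\}$. These discs are nested or disjoint, and each contains at most one point of $L$. Push their interiors into a collar of $\partial U$ in which $L$ is vertical, pushing larger discs deeper. The resulting discs are disjoint and cut $U$ into balls.

Each disc separates $U$ and meets the arc $U\cap L$ at most once, so the arc passes through each ball at most once. The knot determined by such a subarc is a summand of the trivial knot determined by the whole arc. Hence it is trivial. ∎

### 4.3 The effect of crushing

We prove Theorem 9 by showing that crushing amounts to splitting along a family of spheres and then discarding trivial pieces.

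*Proof of Theorem 9.* Split $(\mathcal T,\ell)$ along $S$ to obtain a knot system $(M_0,L_0)$. Let $U$ be the union of the two capping balls and small balls around the vertices of $\mathcal T$. These are disjoint standard balls. Put $X=M_0\setminus\operatorname{int}U$.

**Step 1: The pieces of $X$.** The manifold $X$ arises by cutting $\mathcal T$ along $S$ and the vertex links, and discarding the balls around the vertices. What remains of an edge is a union of **segments**. What remains of a triangle is one **hexagon**, together with **rectangles** between parallel normal arcs. What remains of a tetrahedron consists of **parallel cells** between parallel normal discs, together with:

- one truncated tetrahedron, if the tetrahedron is retained; or
- two **wedges**, one between each matched pair of faces, if it is flattened.

Segments, rectangles and parallel cells are products with an interval $I$ whose ends lie in $\partial X$, and these product structures are compatible. A thin regular neighbourhood $B$ of their union is therefore an $I$-bundle over a compact surface. The segments are fibres, and $B\cap\partial X$ is the associated $\partial I$-bundle.

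Let $H$ be the closure of $X\setminus B$. The surface $A=H\cap B$ is the vertical boundary of $B$. It is two-sided in an orientable manifold, so its components $A_1,\dots,A_r$ are annuli. Since $L_0\cap X$ is a union of segments, it consists of fibres of $B$ and misses $H$.

The manifold $H$ is made of two kinds of piece, glued along (slightly shrunken) hexagons.

- A truncated tetrahedron contributes a tetrahedron with a neighbourhood of its 1-skeleton removed. The six strips along its edges lie in $A$, and the four patches at its vertices lie in $\partial X$.
- A wedge contributes a product $\text{hexagon}\times[0,1]$, whose six sides lie alternately in $A$ and $\partial X$. For the wedge between $abc$ and $abd$, the sides in $A$ run along a segment of $ab$, a rectangle in $acd$ and a rectangle in $bcd$. The sides in $\partial X$ lie in a triangle at $a$, a triangle at $b$ and a quad. Thus the product identifies its two hexagons as the matching of Definition 5 does.

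Let $H'$ be the union of the components of $H$ that contain a piece of the first kind. The wedges in a non-cyclic stack just thicken a face gluing of $\mathcal T'$. Hence **$H'$ is $\mathcal T'$ with a neighbourhood of its 1-skeleton removed**, with the orientation of the retained tetrahedra. The components of $A$ in $\partial H'$ encircle the edges of $\mathcal T'$. Since they are annuli, no edge is identified with itself in reverse. Each remaining component of $H$ consists of the wedges in one cyclic stack.

**Step 2: Splitting off $B$.** Apply Lemma 10(c) to the curves $\partial A$ on the balls of $U$. Adding to each $A_i$ the two discs bounded by $\partial A_i$ gives disjoint spheres $P_1,\dots,P_r$. Each $P_i$ either misses $L_0$ or meets it once in each of its two discs. Split along all of these spheres. By Lemma 10(a), the result is a knot system $(M_1,L_1)$ with sum $K$.

View each new capping ball as a 2-handle $D^2\times I$. The annulus $\partial D^2\times I$ is attached to a copy of $A_i$, respecting fibres, and $D^2\times\partial I$ is attached to the two discs. The handle meets $L_1$ in its cocore $\{0\}\times I$ or not at all.

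Write $H^+$ and $B^+$ for $H$ and $B$ with these handles attached. The rest of $M_1$ consists of the pieces of $U$, which are now disjoint standard balls. Therefore **$(M_1,L_1)$ is obtained from $H^+\sqcup B^+$ by coning off each boundary component**, and each boundary component is a sphere with zero or two points of $L_1$.

**Step 3: The components of $M_1$.** These are 3-spheres, and they arise in three ways.

*From $H'$.* Attaching the handles restores the edges of $\mathcal T'$, as cocores, and coning restores its vertices. So these components form $\mathcal T'$, which proves (1). The part $\ell'$ of $L_1$ that they contain is a union of edges.

*From a cyclic stack.* In the same way, we obtain a triangular pillow with its top face glued to its bottom face, and $L_1$ meets it only in its 1-skeleton. By orientability, the gluing is a rotation of the triangle. A nontrivial rotation would give first homology $\mathbb Z/3$, so the gluing is the identity. The 1-skeleton is then the boundary of an embedded triangle, so any knot here is trivial.

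*From $B^+$.* A component of $B^+$ is an $I$-bundle over a closed surface, and its boundary consists of spheres. Since $\mathbb{RP}^2$ does not embed in $\mathbb S^3$, it is $S^2\times I$. It meets $L_1$ in zero or two fibres, so any knot obtained by coning is trivial.

Thus $\ell'$ has at most one loop in each component of $\mathcal T'$, and the sum of these loops is $K$. To prove (2) and (3), it remains to show that $\ell'=\partial(\pi\Phi)$.

**Step 4: Locating the knot.** Let $e$ be an oriented edge of $\mathcal T'$, and let $c$ be a positive meridian of $e$ in the interior of $H'$. We may also view $c$ as a curve in $\mathcal T$, disjoint from $S$ and from the spheres $P_i$.

Each time $c$ crosses a triangle of $\mathcal T'$, the corresponding arc in $\mathcal T$ crosses each triangle of its stack once. The signs agree, by the definition of $\pi$. These are all the crossings, because $H$ meets the 2-skeleton of $\mathcal T$ only in hexagons. Writing $[e]z$ for the coefficient of $e$ in a 1-chain $z$, we obtain, modulo $3$,
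$$[e]\,\partial(\pi\Phi)\;=\;c\cdot\pi\Phi\;=\;c\cdot\Phi\;=\;\operatorname{lk}(c,\ell)\;=\;\operatorname{lk}(c,L_1)\;=\;[e]\,\ell'.$$
The first and last equalities hold because $c$ is a meridian of $e$. The fourth is Lemma 10(b). ∎

**Remark 11.** For quad vertex spheres, the results of [10, Section 4.2] amount to saying that the base of $B$ is a union of discs. In that case $\operatorname{lk}(c,\ell)$ is the signed count of the segments of $\ell$ in one component of $B$. So our formula selects the same loops as the orbit tracking of [10]. We do not use this fact.

## 5 The algorithm

**Algorithm 12.** Given a knot $K$:

1. Build an edge-ideal triangulation of $K$, unless one is given, and compute a spanning chain. Start a list $\mathcal L$ with this as its only entry.
2. While some entry $(\mathcal T,\ell,\Phi)$ of $\mathcal L$ has a suitable quad vertex sphere, crush that sphere. Replace the entry by those components of $\mathcal T'$ on which $\partial(\pi\Phi)\neq0$. Give each the restriction of $\partial(\pi\Phi)$ as its ideal loop, and the restriction of $\pi\Phi$ as its spanning chain.
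3. Use (U1) to delete the trivial knots from $\mathcal L$, and output the remaining edge-ideal triangulations.

The search in Step 2 can use any method of enumerating quad vertex surfaces. For instance, one can apply Lemma 8 to all $4^{|\mathcal T|}$ choices of $\sigma$.

*Proof of Theorem 3.* Each pass through Step 2 reduces the total number of tetrahedra in $\mathcal L$, so the algorithm terminates. By Theorem 9, the entries of $\mathcal L$ are always edge-ideal triangulations of knots whose sum is $K$. When Step 2 ends, none of these knots is composite, by Lemmas 6 and 7. After Step 3 they are all prime, and their sum is still $K$. By uniqueness, they are the prime summands of $K$. ∎

## 6 An NP certificate for $k$ summands

*Proof of Theorem 4.* The verifier carries out Step 1 of Algorithm 12 deterministically, in polynomial time. Let $n$ be the size of the resulting triangulation. The certificate consists of:

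- a sequence of at most $n$ instructions, each naming an entry of the current list and a set $\sigma$ of quad types in it; and
- $k$ distinct entries of the final list, each with a certificate of nontriviality from (U2).

For each instruction, the verifier uses Lemma 8 to check that $\sigma$ comes from a suitable quad vertex sphere. It then updates the list as in Step 2, which needs only $\sigma$. Finally, it checks the $k$ certificates of nontriviality. The list never contains more than $n$ tetrahedra, so the certificate has polynomial size and the verification takes polynomial time.

If the verifier accepts, then Theorem 9 expresses $K$ as a sum of knots of which at least $k$ are nontrivial. So $K$ has at least $k$ prime summands. Conversely, if $K$ has at least $k$ prime summands, then any run of Algorithm 12 supplies instructions leading to a list with at least $k$ nontrivial entries, and (U2) completes the certificate. ∎
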